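\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\scrV}{\mathscr{V}}
\newcommand{\scrW}{\mathscr{W}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[$p$-Harmonic gauge by the implicit function theorem]{$p$-Harmonic gauge on spacetimes by the implicit function theorem}
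\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Braun's theorem that a Lorentzian metric of class $C^{k,\alpha}$, $k\in\N_0$ and $\alpha\in(0,1)$, has $p$-harmonic temporal coordinates of class $C^{k+1,\alpha}$ for every $p<1$. The coordinates come from the implicit function theorem on a torus, already with their final regularity. The only estimate needed concerns a constant coefficient operator and is proved in a few lines. We also shorten the proofs of the accompanying regularity results for $p$-harmonic temporal functions and spacetime isometries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{$p$-Harmonic gauge}
Harmonic coordinates of a Riemannian metric are one derivative smoother than the metric in the H\"older scale, cf.~DeTurck--Kazdan \cite{DK}. Liimatainen--Salo \cite{LS} and Julin--Liimatainen--Salo \cite{JLS} constructed coordinates with the same property for the $p$-Laplacian. In Lorentzian signature, the wave operator offers no such gain. However, the $p$-wave operator
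\[
\Box_pu:=|\det g|^{-1/2}\,\partial_\mu\big[|\det g|^{1/2}\,|\rmd u|_g^{p-2}\,g^{\mu\nu}\,\partial_\nu u\big]
\]
of Mondino--Suhr \cite{MS} is elliptic on temporal functions if $p<1$, as noticed by Beran et al.~\cite{Beran}. Braun \cite{Braun} recently used this to prove the following theorem.

We fix $p\in(-\infty,1)$ and $d\in\N$, and write $n:=1+d$. Metrics are time-oriented, have signature $-,+,\dots,+$, and live on open subsets $M,M'\subset\R^n$. The remaining terminology is recalled in \S\ref{Sec:Prelim}.

\begin{theorem}[$p$-Harmonic coordinates]\label{thm:coord}
Suppose $g$ is a Lorentzian metric of class $C^{k,\alpha}_\loc$ on $M$, with $k\in\N_0$ and $\alpha\in(0,1)$. Every $x_0\in M$ is the center of a ball carrying $p$-harmonic temporal functions $\tau^0,\dots,\tau^d$ for which $\Phi:=(\tau^0,\dots,\tau^d)$ is a $C^{k+1,\alpha}$-diffeomorphism onto its image. The metric $\Phi_*g$ is of class $C^{k,\alpha}$. If $g$ is smooth, $\Phi$ can be chosen smooth.
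\end{theorem}

The purpose of this note is a simpler proof. The argument of \cite{Braun} first finds a weak solution and then improves it, as do the Riemannian and Finslerian constructions \cite{LS,JLS,CM}. The equation is truncated away from the light cone and solved by monotone operator theory. A gradient estimate, based on De Giorgi--Nash--Moser theory and a Campanato iteration, removes the truncation. A second Campanato iteration gives the exponent $\alpha$, and a Schauder bootstrap gives the higher derivatives.

We use none of these steps. After zooming in at $x_0$ and cutting off, $g$ becomes a periodic metric which is close to a constant one in $C^{k,\alpha}$. For a constant metric, linear temporal functions are $p$-harmonic. The implicit function theorem perturbs them to solutions for all nearby periodic metrics. Since the perturbation of the differential is small in $C^{k,\alpha}$, it is automatic that these solutions are temporal, have the right regularity, and form a chart. The complete proof consists of Lemma~\ref{lem:ell} and \S\S\ref{Sec:Aux}--\ref{Sec:Exist}. It quotes nothing beyond the implicit and inverse function theorems.

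The tools are classical. For local solvability of nonlinear elliptic equations by scaling and the implicit function theorem, see Taylor \cite[Ch.~14, \S3]{TaylorPDE}. Writing the equation as a fixed point problem for a singular integral is familiar from the Beltrami equation \cite[Ch.~V]{Ahlfors} and, on the torus, from homogenization \cite{MoSu}. Smoothness is deduced from translation invariance by Angenent's parameter trick \cite{Angenent}. Our contribution is to observe that, in divergence form, this method yields all of Theorem~\ref{thm:coord}, including $k=0$.

\subsection{Regularity of spacetime isometries}
In \cite{Braun}, Theorem~\ref{thm:coord} is deduced with the help of the next result, and the two are then applied to isometries. Our proof of Theorem~\ref{thm:coord} does not need it. We reprove it in \S\ref{Sec:Reg} so that the application, too, is freed from truncation and Campanato iteration.

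\begin{proposition}[Regularity of $p$-harmonic temporal functions]\label{prop:reg}
For $g$ as in Theorem~\ref{thm:coord}, all $p$-harmonic temporal functions belong to $C^{k+1,\alpha}_\loc$.
\end{proposition}

For smooth metrics, this is due to Ohanyan \cite{Ohanyan}, who applied the linear estimates of De Giorgi--Nash and Schauder to difference quotients. We show that the same two estimates suffice for H\"older metrics if they are used to bound second differences. For related uses of differences, see Caffarelli--Cabr\'e \cite[\S5.3]{CC} and Koch--Nadirashvili \cite[\S5]{KN}.

\begin{theorem}[Regularity of isometries]\label{thm:iso}
Suppose $g$ and $g'$ are Lorentzian metrics of class $C^{k,\alpha}_\loc$ on $M$ and $M'$, with $k\in\N_0$ and $\alpha\in(0,1]$. A map $\psi\colon M\to M'$ belongs to $C^{k+1,\alpha}_\loc$ under either of the following hypotheses.
\begin{enumerate}[label=\textnormal{(\roman*)}]
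\item It is of class $C^1$ and $\psi^*g'=g$.
\item It is locally bi-Lipschitz and, almost everywhere, $\psi^*g'=g$ and $\rmd\psi$ preserves future-directedness of timelike vectors.
\end{enumerate}
\end{theorem}

This theorem is also from \cite{Braun}; for $k\geq1$, case (i) goes back to Hartman \cite{Hartman} and Calabi--Hartman \cite{CH}. For $\alpha<1$, we keep Braun's deduction, whose Riemannian model is due to Taylor \cite{TaylorIso}. For Lipschitz metrics, we replace the $H^2$-theory of \cite{Braun} by a mollification.

\subsection{Remarks}
\begin{enumerate}[label=\arabic*.]
\item Our construction uses only that the flux in $\Box_p$ is analytic in the metric and the differential, and elliptic at one point. Hence it also produces the Riemannian $p$-harmonic coordinates of \cite{JLS} for $1<p<\infty$ and metrics of class $C^{k,\alpha}$ with $\alpha\in(0,1)$.
\item Braun further reduces the regularity of bi-Lipschitz maps preserving the time separation to Theorem~\ref{thm:iso}(ii). We have nothing to add to that reduction and do not repeat it.
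\end{enumerate}

\section{The $p$-wave operator and $p$-harmonic temporal functions}\label{Sec:Prelim}

Let $\scrU$ be the open set of pairs $(G,\zeta)$ consisting of a symmetric $n\times n$ matrix of Lorentzian signature and a covector $\zeta\in\R^n$ with $G^{-1}(\zeta,\zeta)<0$. On $\scrU$, put
\[
|\zeta|_G:=\big[-G^{-1}(\zeta,\zeta)\big]^{1/2},\qquad A(G,\zeta):=|\det G|^{1/2}\,|\zeta|_G^{p-2}\,G^{-1}\zeta.
\]
The flux $A\colon\scrU\to\R^n$ is real analytic. Let $g$ be a continuous Lorentzian metric on $M$, time-oriented by a continuous timelike vector field $X$. A timelike covector $\zeta$ is \textbf{future-directed} if $\zeta(X)>0$. Balls and divergences are Euclidean, and $B_r:=B_r(0)$.

\begin{definition}[$p$-Harmonic temporal function]
A locally Lipschitz function $u$ is \textbf{temporal} if $-g^{-1}(\rmd u,\rmd u)$ and $\rmd u(X)$ have positive essential infimum on each compact set. It is moreover \textbf{$p$-harmonic} if, in the sense of distributions,
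\begin{equation}\label{eq:pde}
\Div A(g,\rmd u)=0.
\end{equation}
\end{definition}

These are the notions of \cite{Braun}. A $C^1$-function is temporal as soon as its differential is future-directed timelike everywhere. We include the computation behind the ellipticity found in \cite{Beran}.

\begin{lemma}[Ellipticity]\label{lem:ell}
The matrix $\partial_\zeta A$ is symmetric and positive definite on $\scrU$.
\end{lemma}

\begin{proof}
With $\theta:=\zeta/|\zeta|_G$, we have
\[
\partial_\zeta A(G,\zeta)=|\det G|^{1/2}\,|\zeta|_G^{p-2}\,\big[G^{-1}+(2-p)\,G^{-1}\theta\otimes G^{-1}\theta\big].
\]
In a $G^{-1}$-orthonormal basis starting with $\theta$, the bracket is $\mathrm{diag}(1-p,1,\dots,1)$.
\end{proof}

\section{Two auxiliary lemmas}\label{Sec:Aux}

Fix $k\in\N_0$ and $\alpha\in(0,1)$. Let $E$ be the space of $C^{k,\alpha}$-functions on $\R^n$ which are $2\pi$-periodic in every variable. We multiply the usual norm by a large constant, so that $E$ is a Banach algebra. The norm is translation invariant and dominates the supremum norm. Vector and matrix fields are given the maximum of the norms of their entries.

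The first lemma is the classical Schauder estimate for constant coefficients, with its standard heat kernel proof.

\begin{lemma}[Periodic linear problem]\label{lem:P}
Let $\sfb$ be a constant, symmetric, positive definite matrix. There is a bounded linear map $P\colon E^n\to E^n$ which commutes with translations and vanishes on constants, such that each $Pf$ is the differential of a periodic function and
\begin{equation}\label{eq:P}
\Div(\sfb\,Pf)=\Div f.
\end{equation}
\end{lemma}

\begin{proof}
Let $H_t=t^{-n/2}H_1(t^{-1/2}\,\cdot)$ be the Gaussian with Fourier transform $e^{-t\sfb(m,m)}$, and set $q_t:=-\rmd\Div(H_t*f)$. The Fourier coefficient of $q_t$ at $m\in\Z^n$ is $e^{-t\sfb(m,m)}\,(m\cdot\widehat f(m))\,m$. In particular, $\|q_t\|_\infty\leq Ce^{-ct}\|f\|_\infty$ for $t\geq1$, with $c>0$. The derivatives of $H_t$ have integral zero, so we may replace $f$ by $f-f(x)$ when evaluating $q_t$ or $\rmd q_t$ at $x$. Writing $[f]_\alpha$ for the H\"older seminorm, we get for all $t>0$
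\[
\|q_t\|_\infty\leq C\,[f]_\alpha\,t^{\alpha/2-1},\qquad\|\rmd q_t\|_\infty\leq C\,[f]_\alpha\,t^{\alpha/2-3/2}.
\]
Thus $Pf:=\int_0^\infty q_t\,\rmd t$ converges uniformly, $\|Pf\|_\infty\leq C\|f\|_{C^{0,\alpha}}$, and for $s:=|x-y|$,
\[
|Pf(x)-Pf(y)|\leq C\,[f]_\alpha\Big[\int_0^{s^2}t^{\alpha/2-1}\,\rmd t+s\int_{s^2}^\infty t^{\alpha/2-3/2}\,\rmd t\Big]\leq C\,[f]_\alpha\,s^\alpha.
\]
This is boundedness for $k=0$. The Fourier coefficients of $Pf$ are $(m\cdot\widehat f(m))\,m/\sfb(m,m)$ for $m\neq0$, and zero for $m=0$. This formula gives the algebraic claims. It also shows that $P$ commutes with derivatives, whence boundedness for every $k$.
\end{proof}

\begin{lemma}[Superposition]\label{lem:sup}
Let $F$ be a real analytic function near $z\in\R^l$. Then $f\mapsto F(z+f)$ is a smooth map from a neighborhood of $0$ in $E^l$ to $E$, with derivative $f\mapsto\rmd F(z)f$ at $0$.
\end{lemma}

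\begin{proof}
The Taylor series $\sum_Ic_Iw^I$ of $F(z+w)$ satisfies $\sum_I|c_I|\,\delta^{|I|}<\infty$ and represents this function for $\max_i|w_i|<\delta$, for some $\delta>0$. As $E$ is a Banach algebra, the power series $\sum_Ic_If^I$ converges absolutely in $E$ for $\|f\|<\delta$. It therefore defines a smooth map on this ball, whose derivative at $0$ is the linear term. Evaluating at points identifies its sum with $F(z+f)$.
\end{proof}

\section{Existence of $p$-harmonic coordinates}\label{Sec:Exist}

Let $g$ and $x_0$ be as in Theorem~\ref{thm:coord}.

\begin{proposition}[Local existence]\label{prop:exist}
Let $\omega$ be a future-directed timelike covector at $x_0$. For all small $r>0$, there is a $p$-harmonic temporal function $\tau\in C^{k+1,\alpha}(B_r(x_0))$ with $|\rmd\tau-\omega|\leq Cr^\alpha$, where $C$ is independent of $r$. If $g$ is smooth, so is $\tau$.
\end{proposition}

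\begin{proof}
Assume $x_0=0$. Put $G_0:=g(0)$ and $\sfb:=\partial_\zeta A(G_0,\omega)$. By Lemma~\ref{lem:ell}, this matrix has an associated operator $P$ as in Lemma~\ref{lem:P}.

\emph{Step 1. Periodic metrics close to $G_0$.} For a symmetric matrix field $G$ and a covector field $\xi$, both with entries in $E$, consider
\[
\Psi(G,\xi):=\xi+P\big[A(G,\omega+\xi)-\sfb\,\xi\big]\in E^n.
\]
By Lemma~\ref{lem:sup}, $\Psi$ is defined and smooth near $(G_0,0)$. Since $P$ vanishes on constants, $\Psi(G_0,0)=0$. By the choice of $\sfb$, the derivative $\partial_\xi\Psi(G_0,0)$ is the identity. The implicit function theorem provides open balls $\scrV$ around $G_0$ and $\scrW$ around $0$, and a smooth map $S\colon\scrV\to\scrW$, such that $S(G)$ is the only zero of $\Psi(G,\cdot)$ in $\scrW$. In particular, $S(G_0)=0$.

The field $\xi:=S(G)$ lies in the range of $P$, so $\xi=\rmd v$ for a periodic function $v$ of class $C^{k+1,\alpha}$. Apply $\Div(\sfb\,\cdot)$ to $\Psi(G,\xi)=0$. By \eqref{eq:P}, the two terms $\Div(\sfb\,\xi)$ cancel and leave
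\begin{equation}\label{eq:cell}
\Div A(G,\omega+\rmd v)=0\quad\text{on }\R^n.
\end{equation}

\emph{Step 2. Rescaling.} Fix $\chi\in C_{\mathrm c}^\infty(B_2)$ with $\chi=1$ on $B_1$. For small $r$, let $G_r$ be the periodic extension of
\[
y\mapsto G_0+\chi(y)\,\big[g(ry)-G_0\big],\qquad y\in[-\pi,\pi]^n.
\]
On $B_2$, the function $g(r\,\cdot)-G_0$ has $C^{0,\alpha}$-norm $O(r^\alpha)$, and its derivatives of orders $1,\dots,k$ have $C^{0,\alpha}$-norm $O(r)$. Thus $\|G_r-G_0\|\leq Cr^\alpha$. For small $r$, it follows that $G_r\in\scrV$ and that $\rmd v_r:=S(G_r)$ has norm at most $Cr^\alpha$. Define
\[
\tau(x):=\omega\cdot x+r\,v_r(x/r),\qquad x\in B_r.
\]
Then $\tau$ is of class $C^{k+1,\alpha}$, and $\rmd\tau(x)=\omega+\rmd v_r(x/r)$ is within $Cr^\alpha$ of $\omega$. Being future-directed timelike is an open condition on the point and the covector, so $\tau$ is temporal for small $r$. Since $g(x)=G_r(x/r)$ on $B_r$, \eqref{eq:cell} says that $\tau$ is $p$-harmonic.

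\emph{Step 3. Smooth metrics.} The map $\Psi$ commutes with translations, and the balls $\scrV$ and $\scrW$ are translation invariant. By uniqueness, $S$ commutes with translations as well. Hence
\[
\rmd v_r(h)=S\big(G_r(\cdot+h)\big)(0)\quad\text{for all }h\in\R^n.
\]
If $g$ is smooth, then $h\mapsto G_r(\cdot+h)$ is a smooth map into $\scrV$. The right-hand side is then smooth in $h$, so $\tau$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coord}]
Choose a basis $\omega^0,\dots,\omega^d$ inside the open cone of future-directed timelike covectors at $x_0$. Let $\tau^0,\dots,\tau^d$ be given by Proposition~\ref{prop:exist} for a common $r$, so small that $\rmd\tau^0(x_0),\dots,\rmd\tau^d(x_0)$ are still a basis. By the inverse function theorem, $\Phi$ is a $C^1$-diffeomorphism near $x_0$. The identity $\rmd(\Phi^{-1})=(\rmd\Phi)^{-1}\circ\Phi^{-1}$ shows inductively that $\Phi^{-1}$ is of class $C^{k+1,\alpha}_\loc$, and smooth if $\Phi$ is. Passing to a smaller ball makes the H\"older bounds uniform. Finally, the coefficients of $\Phi_*g$ are polynomials in those of $g\circ\Phi^{-1}$ and $\rmd(\Phi^{-1})$, hence of class $C^{k,\alpha}$.
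\end{proof}

\section{Regularity of $p$-harmonic temporal functions}\label{Sec:Reg}

Write $\delta_hf:=f(\cdot+h)-f$. We quote four standard facts. In the first two, $w$ is a Lipschitz weak solution of $\Div(\sfa\,\rmd w+F)=0$ on $B_1$, where $F$ is bounded and $\sfa$ is measurable and symmetric with eigenvalues in $[\lambda,\Lambda]\subset(0,\infty)$. Norms on the right-hand sides are taken over $B_1$.
\begin{enumerate}[label=(\alph*)]
\item There are $\gamma\in(0,1)$ and $C$, depending only on $n$, $\lambda$, and $\Lambda$, such that \cite[Thm.~8.24]{GT}
\[
\|w\|_{C^{0,\gamma}(B_{1/2})}\leq C\,\big[\|w\|_\infty+\|F\|_\infty\big].
\]
\item If $\sfa$, $F$, and $\rmd w$ are of class $C^{0,\beta}$ with $\beta\in(0,1)$, then \cite[Thm.~8.32]{GT}
\[
\|w\|_{C^{1,\beta}(B_{1/2})}\leq C\,\big[\|w\|_\infty+\|F\|_{C^{0,\beta}}\big],
\]
where $C$ now also depends on $\beta$ and a bound for $\|\sfa\|_{C^{0,\beta}}$.
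\item If $\sfa$ is positive definite and $\sfa,f\in C^{j,\alpha}_\loc$, then $C^2$-solutions of $\sfa^{\mu\nu}\partial_\mu\partial_\nu w=f$ lie in $C^{j+2,\alpha}_\loc$ \cite[Thm.~6.17]{GT}.
\item Let $\sigma\in(0,1)$. A continuous function $f$ with $\delta_h^2f=O(|h|^\sigma)$ locally uniformly lies in $C^{0,\sigma}_\loc$. A Lipschitz function $f$ with $\delta_h^2f=O(|h|^{1+\sigma})$ locally uniformly lies in $C^{1,\sigma}_\loc$.
\end{enumerate}
For bounded functions on $\R^n$, fact (d) is in Stein \cite[Ch.~V, \S4]{Stein}. The local version follows, since multiplying by a smooth cutoff adds only $O(|h|)$ to $\delta_h^2f$ in the first case and $O(|h|^2)$ in the second.

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Let $u$ be a $p$-harmonic temporal function and let $x_0\in M$.

\emph{Step 1. The equation for increments.} By temporality and continuity of $g$ and $X$, there are $c,L>0$ such that a.e.\ near $x_0$, the differential $\rmd u$ lies in the compact set
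\[
\scrC:=\big\{\zeta:|\zeta|\leq L,\ -g(x_0)^{-1}(\zeta,\zeta)\geq c,\ \zeta(X(x_0))\geq c\big\}.
\]
This set is convex by the reverse triangle inequality. Choose a closed ball $\scrG$ of symmetric matrices around $g(x_0)$ with $\scrG\times\scrC\subset\scrU$. Equation \eqref{eq:pde} is preserved if we replace $g$ by $g(x_0+r\,\cdot)$ and $u$ by $u(x_0+r\,\cdot)/r$. Hence we may assume that $x_0=0$, that $g\in C^{k,\alpha}(B_2)$, and that $(g,\rmd u)\in\scrG\times\scrC$ a.e.\ on $B_2$. In the same way, any regularity of $u$ established near $0$ may afterwards be assumed on $B_2$.

For $|h|<1$, applying $\delta_h$ to \eqref{eq:pde} gives
\begin{equation}\label{eq:inc}
\Div\big(\sfa_h\,\rmd(\delta_hu)+\sfc_h\,\delta_hg\big)=0\quad\text{on }B_1,
\end{equation}
where $\sfa_h$ and $\sfc_h$ are the averages of $\partial_\zeta A$ and $\partial_GA$ over the segment from $(g,\rmd u)$ to $(g,\rmd u)(\cdot+h)$. These segments lie in $\scrG\times\scrC$. So, uniformly in $h$, both coefficients are bounded and $\sfa_h$ is elliptic by Lemma~\ref{lem:ell}. Moreover, $|\delta_hu|\leq L|h|$ and $|\delta_hg|\leq C|h|^\alpha$.

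\emph{Step 2. Some H\"older exponent.} Let $x\in B_{1/2}$ and $\varrho:=|h|^{1-\alpha}$, with $h\neq0$ so small that $2|h|<\varrho<1/2$. Fact (a), rescaled to $B_\varrho(x)$ and applied to \eqref{eq:inc}, yields
\[
|\delta_h^2u(x)|\leq C\,\Big[\frac{|h|}{\varrho}\Big]^\gamma\big[|h|+\varrho\,|h|^\alpha\big]=2C\,|h|^{1+\alpha\gamma}.
\]
By (d), $u$ is of class $C^{1,\beta}$ near $0$, where $\beta:=\alpha\gamma<\alpha$.

\emph{Step 3. The exponent $\alpha$.} Now $\sfa_h$ and $\sfc_h$ are bounded in $C^{0,\beta}(B_1)$. Since
\[
|\delta_hg(x)-\delta_hg(y)|\leq C\min\{|h|,|x-y|\}^\alpha\leq C\,|h|^{\alpha-\beta}\,|x-y|^\beta,
\]
we have $\|\delta_hg\|_{C^{0,\beta}(B_1)}\leq C|h|^{\alpha-\beta}$. By (b), also $\|\delta_h\rmd u\|_{C^{0,\beta}(B_{1/2})}\leq C|h|^{\alpha-\beta}$. Comparing the values at $x$ and $x+h$ gives $|\delta_h^2\rmd u(x)|\leq C|h|^\alpha$ for $x,h\in B_{1/4}$. By (d), $u$ is of class $C^{1,\alpha}$ near $0$. This settles $k=0$.

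\emph{Step 4. Higher derivatives.} If $k\geq1$, we proceed as in \cite{Ohanyan}. In this case $\|\delta_hg\|_{C^{0,\alpha}(B_1)}\leq C|h|$, so (b) with $\beta=\alpha$ bounds $\delta_hu/|h|$ in $C^{1,\alpha}(B_{1/2})$. By Arzel\`a--Ascoli, $u$ is of class $C^{2,\alpha}$ near $0$, and \eqref{eq:pde} becomes
\[
\partial_{\zeta_\nu}A^\mu(g,\rmd u)\,\partial_\mu\partial_\nu u=-\partial_GA^\mu(g,\rmd u)\,\partial_\mu g.
\]
If $u\in C^{j,\alpha}_\loc$ with $2\leq j\leq k$, the coefficients and the right-hand side are in $C^{j-1,\alpha}_\loc$, and (c) gives $u\in C^{j+1,\alpha}_\loc$. The claim follows by induction.
\end{proof}

\section{Application to isometries}

\begin{proof}[Proof of Theorem~\ref{thm:iso}, $\alpha<1$]
The claim is local. Under (i), $\rmd\psi$ is invertible, so (ii) holds near any given point after reversing the time orientation of $g'$ if necessary. Assume (ii). By invariance of domain, we may suppose $\psi$ is a bi-Lipschitz homeomorphism onto an open set on which $g'$ has $p$-harmonic coordinates $\Phi$ as in Theorem~\ref{thm:coord}.

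Let $\tau$ be a component of $\Phi$ and put $u:=\tau\circ\psi$. Almost everywhere, the chain rule and the reverse Cauchy--Schwarz inequality give
\[
|\rmd u|_g=|\rmd\tau|_{g'}\circ\psi,\qquad\rmd u(X)\geq|\rmd u|_g\,\big[-g(X,X)\big]^{1/2}.
\]
Thus $u$ is temporal. If $\varphi$ is a test function, $\varphi\circ\psi^{-1}$ is Lipschitz with compact support, hence admissible in the equation for $\tau$. Since $|\det g|^{1/2}=|\det\rmd\psi|\,|\det g'\circ\psi|^{1/2}$ a.e., a change of variables shows
\[
\int A(g,\rmd u)\cdot\rmd\varphi\,\rmd x=\int A(g',\rmd\tau)\cdot\rmd(\varphi\circ\psi^{-1})\,\rmd x'=0.
\]
By Proposition~\ref{prop:reg}, $\Phi\circ\psi$ is of class $C^{k+1,\alpha}_\loc$, and so is $\psi=\Phi^{-1}\circ(\Phi\circ\psi)$.
\end{proof}

At the endpoint, we use that mollifying a quadratic identity produces a quadratic error, an idea used for isometric embeddings by Conti--De Lellis--Sz\'ekelyhidi \cite{CDS}.

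\begin{proof}[Proof of Theorem~\ref{thm:iso}, $\alpha=1$]
We already know $\psi\in C^{k+1,1/2}_\loc$. In particular, $\psi^*g'=g$ everywhere and $\rmd\psi$ is invertible. If $k\geq1$, then as in \cite[\S5]{CH} the Christoffel symbols satisfy
\[
\partial_\mu\partial_\nu\psi^\sigma=\Gamma^\kappa_{\mu\nu}\,\partial_\kappa\psi^\sigma-\big({\Gamma'}^{\sigma}_{\kappa\lambda}\circ\psi\big)\,\partial_\mu\psi^\kappa\,\partial_\nu\psi^\lambda.
\]
The right-hand side is of class $C^{k-1,1}_\loc$, which is the claim.

Let $k=0$. Fix $x$ in a compact ball $K\subset M$; all constants will be uniform in $x\in K$. Define the constant invertible matrix $N:=\rmd\psi(x)^\top g'(\psi(x))$, and set $z:=N\psi$ and $e_{\mu\nu}:=\partial_\mu z_\nu+\partial_\nu z_\mu$. For $y$ near $x$, the matrix $R:=\rmd\psi(y)-\rmd\psi(x)$ satisfies $|R|^2\leq C|y-x|$. Since $g'\circ\psi$ is locally Lipschitz, the identity $g=\rmd\psi^\top(g'\circ\psi)\,\rmd\psi$ gives
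\[
g(y)-g(x)=NR+(NR)^\top+O(|y-x|)=e(y)-e(x)+O(|y-x|).
\]
Hence $|e(y)-e(x)|\leq C|y-x|$. For a standard mollifier $\eta_\varepsilon$, it follows that $|\rmd(\eta_\varepsilon*e)(x)|\leq C$ for all small $\varepsilon$. Mollifying the classical distributional identity
\[
2\,\partial_\kappa\partial_\mu z_\nu=\partial_\kappa e_{\mu\nu}+\partial_\mu e_{\kappa\nu}-\partial_\nu e_{\kappa\mu}
\]
and multiplying by $N^{-1}$, we bound the second derivatives of $\eta_\varepsilon*\psi$ at $x$, uniformly in $\varepsilon$ and $x\in K$. Letting $\varepsilon\to0$ shows that $\rmd\psi$ is Lipschitz on $K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L. V. Ahlfors, \emph{Lectures on quasiconformal mappings}, Van Nostrand, 1966.

\bibitem{Angenent} S. B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{Beran} T. Beran, M. Braun, M. Calisti, N. Gigli, R. J. McCann, A. Ohanyan, F. Rott, and C. S\"amann, \emph{A nonlinear d'Alembert comparison theorem and causal differential calculus on metric measure spacetimes}, arXiv:2408.15968.

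\bibitem{Braun} M. Braun, \emph{$p$-Harmonic gauge and the regularity of spacetime isometries}, arXiv:2611.29643.

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc., 1995.

\bibitem{CH} E. Calabi and P. Hartman, \emph{On the smoothness of isometries}, Duke Math. J. \textbf{37} (1970), 741--750.

\bibitem{CM} E. Caponio and A. Masiello, \emph{Harmonic coordinates for the nonlinear Finsler Laplacian and some regularity results for Berwald metrics}, arXiv:1907.09826.

\bibitem{CDS} S. Conti, C. De Lellis, and L. Sz\'ekelyhidi, Jr., \emph{$h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings}, Nonlinear partial differential equations, Abel Symp. \textbf{7}, Springer, 2012, 83--116.

\bibitem{DK} D. M. DeTurck and J. L. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 249--260.

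\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Hartman} P. Hartman, \emph{On isometries and on a theorem of Liouville}, Math. Z. \textbf{69} (1958), 202--210.

\bibitem{JLS} V. Julin, T. Liimatainen, and M. Salo, \emph{$p$-harmonic coordinates for H\"older metrics and applications}, Comm. Anal. Geom. \textbf{25} (2017), 395--430.

\bibitem{KN} H. Koch and N. Nadirashvili, \emph{Partial analyticity and nodal sets for nonlinear elliptic systems}, arXiv:1506.06224.

\bibitem{LS} T. Liimatainen and M. Salo, \emph{$n$-harmonic coordinates and the regularity of conformal mappings}, Math. Res. Lett. \textbf{21} (2014), 341--361.

\bibitem{MS} A. Mondino and S. Suhr, \emph{An optimal transport formulation of the Einstein equations of general relativity}, J. Eur. Math. Soc. \textbf{25} (2023), 933--994.

\bibitem{MoSu} H. Moulinec and P. Suquet, \emph{A numerical method for computing the overall response of nonlinear composites with complex microstructure}, Comput. Methods Appl. Mech. Engrg. \textbf{157} (1998), 69--94.

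\bibitem{Ohanyan} A. Ohanyan, \emph{Cosmological rigidity via $p$-harmonic temporal functions}, arXiv:2611.01456.

\bibitem{Stein} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\bibitem{TaylorIso} M. Taylor, \emph{Existence and regularity of isometries}, Trans. Amer. Math. Soc. \textbf{358} (2006), 2415--2423.

\bibitem{TaylorPDE} M. Taylor, \emph{Partial differential equations III. Nonlinear equations}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
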